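\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\Ot}{\widetilde O}
\newcommand{\Ex}{\mathbb E}

\title{Asymptotics of the Number of Hamiltonian Cycles\\ in a Boolean Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $h_n$ be the number of Hamiltonian cycles in the $n$-dimensional
Boolean cube $E^n$. We prove that, for an absolute constant $C$,
\[
h_n^{1/2^n}=\frac ne+O\left(\frac{\ln^C n}{n}\right).
\]
This quantity was previously known only to within a factor of $4+o(1)$.
We also prove that every perfect matching of $E^n$ lies in
$(n/e+O(\ln^C n))^{2^{n-1}}$ Hamiltonian cycles.
\end{abstract}

\section*{Introduction}

The Boolean cube $E^n$ is the graph on $\{0,1\}^n$ whose edges join
words that differ in one coordinate. That coordinate is the
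\emph{direction} of the edge. We write $h_n$, $f_n$ and $m_n$ for the
numbers of Hamiltonian cycles, 2-factors and perfect matchings of $E^n$.

The question of how fast $h_n$ grows goes back to Gilbert \cite{Gil}.
Perezhogin and Potapov \cite{PP} proved that
\[
2^{n-1}(\ln n-1+o(1))\leq\ln h_n\leq\ln f_n=2^n(\ln n-1+o(1)).
\]
Feder and Subi \cite{FS} raised the lower bound on $h_n^{1/2^n}$ to order
$n/\ln\ln n$. The best bounds known to us are
\[
\left(\frac14+o(1)\right)\frac ne\leq h_n^{1/2^n}\leq(1+o(1))\frac ne;
\]
see M\"utze's survey \cite[Section 3.11]{Mut} and Knuth
\cite[Section 7.2.1.1]{Knu}. The survey poses the problem of narrowing
the range $[1/4,1]$ for the constant.

We show that the constant is $1$, and that the next two possible terms,
of orders $\ln n/n$ and $1/n$ in the logarithm, are absent. Let $\Ot(x)$
denote a quantity of absolute value at most $x\ln^C n$, where $C$ is an
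absolute constant. Our main result (Theorem~\ref{thH}) is
\[
\ln h_n=2^n\left(\ln n-1+\Ot(n^{-2})\right).
\]
The same formula holds for $f_n$ (Theorem~\ref{thF}). The upper bound
rests on the formula (Theorem~\ref{thM})
\[
\ln m_n=2^{n-1}\left(\ln n-1+\frac1{2n}+\Ot(n^{-2})\right).
\]
Here the inequalities of Bregman \cite{Bre} and Schrijver \cite{Sch}
leave a gap of order $\ln n/n$ inside the parentheses (see
\cite{PP,ABP}). We do not determine the terms of order $n^{-2}$.

Kreweras \cite{Kre} conjectured that each perfect matching of $E^n$ lies
in a Hamiltonian cycle. This was proved in \cite{PP} for matchings with
a bounded number of directions and large $n$, and by Fink \cite{Fin} in
general. We prove a counting version (Theorem~\ref{thA}): the number
$h(A)$ of Hamiltonian cycles containing a perfect matching $A$ always
satisfies
\[
\ln h(A)=2^{n-1}\left(\ln n-1+\Ot(n^{-1})\right).
\]
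The order $n^{-1}$ of this error cannot be lowered. The lower bound on
$h(A)$ already gives the constant $1$ above. A reader interested only in
that constant needs just Lemmas~\ref{flex} and~\ref{finish} and
Section~\ref{secA}.

\section{Preliminaries}

Throughout, $n$ is sufficiently large, $V=V(E^n)$ and $N=2^n$. The
neighbor of $v$ in direction $a$ is $v^a$, and $v^{ab}=(v^a)^b$. A vertex
is \emph{even} or \emph{odd} according to the sum of its coordinates.
Products of graphs are Cartesian. Entropy is denoted by $H$ and is taken
with natural logarithms. A random subset of $V$ of expected size $xN$
has entropy at most $xN\ln(e/x)$.

Let $\Omega$ be the set of ordered pairs of disjoint perfect matchings
of $E^n$. Schrijver \cite{Sch} proved that a $d$-regular bipartite graph
on $2r$ vertices has at least $((d-1)^{d-1}/d^{d-2})^r$ perfect
matchings. We apply this to $E^n$, and to $E^n$ with a perfect matching
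removed. Since $(1-1/n)^{n-1}\geq1/e$ and
\[
\ln\left(\Bigl(1-\frac1n\Bigr)^2\Bigl(1-\frac2n\Bigr)^{n-2}\right)
=-2+\sum_{i\geq1}\frac2i\left(\frac{2^i}{i+1}-1\right)n^{-i}\geq-2,
\]
we obtain
\begin{equation}
m_n\geq(n/e)^{N/2},\qquad |\Omega|\geq(n/e)^N.
\label{low}
\end{equation}
We also use the edge-isoperimetric inequality \cite{Har}: a set of $x$
vertices of $E^n$ induces a subgraph of average degree at most $\log_2x$.

A \emph{cover} is an ordered pair $\sigma=(A,B)$ of matchings of $E^n$,
not necessarily perfect or disjoint. Direct the edges of $A$ from even
to odd vertices, and those of $B$ from odd to even vertices. These arcs
determine $\sigma$. They split $V$ into directed paths (possibly single
vertices) and directed cycles, the \emph{components} of $\sigma$. An edge
of $A\cap B$ gives a cycle of length $2$.

Put $\ell=\lfloor n/100\rfloor$. A cycle is \emph{short} if its length
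lies in $[4,2\ell]$, and \emph{medium} if its length lies in
$(2\ell,n^2]$. A closed walk uses each direction an even number of times.
Hence at most $(2i-1)!!\,n^i\leq(in)^i$ closed walks of length $2i$ start
at a given vertex $v$. Summing over the short directed cycles of $E^n$
through $v$ gives
\begin{equation}
\sum_{C\ni v}(e/n)^{|C|}\leq\sum_{i=2}^{\ell}(e^2i/n)^i=O(n^{-2}).
\label{short}
\end{equation}

The first lemma is a form of the chessboard estimate \cite{FILS}; compare
also Hatami's inequality for cubes \cite{Hat}. Suppose that each edge of
$E^r$ of direction $a$ takes a state in a finite set $S_a$. Given
functions $\varphi_z\colon S_1\times\dots\times S_r\to[0,\infty)$ for
$z\in V(E^r)$, put
\[
\langle(\varphi_z)\rangle=\sum_{s}\prod_z\varphi_z(s(zz^1),\dots,s(zz^r)),
\]
where $s$ runs over all assignments of states to the edges. For one
function $\varphi$, let $\|\varphi\|^{2^r}$ be the value of this sum when
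every $\varphi_z$ equals $\varphi$.

\begin{lemma}\label{chess}
We have $\langle(\varphi_z)\rangle\leq\prod_z\|\varphi_z\|$.
\end{lemma}

\begin{proof}
Fix the states $s'$ of the edges of direction $a$. The sum over the
other states factors as $F_0(s')F_1(s')$, with one factor for each half
of the cube. Moreover, $\sum_{s'}F_\alpha(s')^2$ is the value of the
family obtained by copying the functions of the half $z_a=\alpha$ onto
the other half. By the Cauchy--Schwarz inequality, the original value is
at most the geometric mean of these two values. Apply this for
$a=1,\dots,r$ in turn.
\end{proof}

The second tool is a variant of Radhakrishnan's proof \cite{Rad} of
Bregman's inequality. The idea of deducing structure from the small gap
between the upper and lower bounds is due to Christoph, Dragani\'c,
Gir\~ao, Hurley, Michel and M\"uyesser \cite{CDG}. Here we reveal whole
paths rather than single arcs.

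Call a random cover $\sigma$ \emph{rich} if
$H(\sigma)\geq N(\ln n-1)-N/n$. We reveal it as follows.
\begin{enumerate}
\item By a rule depending only on $\sigma$, cut some arcs so that the
remaining arcs, called \emph{steps}, split $V$ into $p$ directed paths
with at most $n^2$ vertices each. These paths are the \emph{pieces}.
The \emph{skeleton} $\Sigma$ records, for each piece, its first vertex,
its number of vertices, and the direction of the cut arc leaving its
last vertex, if there is one. Reveal $\Sigma$ and a \emph{hint} $\xi$,
which may be any function of $\sigma$.
\item Give the vertices independent uniform labels $\tau_v\in[0,1]$,
independent of $\sigma$. Take the pieces in decreasing order of the
labels of their first vertices, and reveal the steps of each piece from
first to last.
\item Before the step leaving $v$ is revealed, name a \emph{list}
$\Lambda_v$. It must be determined by $\tau$ and by what has been
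revealed, and it must contain the successor of $v$.
\end{enumerate}
The \emph{standard cutting} removes one arc from each cycle and then at
most $N/n^2$ further arcs, all from paths with more than $n^2$ vertices.
The \emph{standard list} consists of the neighbors of $v$ that are not
in earlier pieces. We use it unless another list is specified.

Let $d_v$ be the number of neighbors of $v$ in its own piece. For a
vertex $v$ that is not last in its piece, define its \emph{gain} by
\[
\gamma_v=\int_0^1\ln(d_v+sn)\,ds-\Ex_\tau\ln|\Lambda_v|.
\]
If the first vertex of the piece of $v$ has label $s$, each other piece
comes later with probability $s$. The standard list then has expected
size at most $d_v+sn$, so its gain is nonnegative by Jensen's inequality.
A list of size at most $x$ has gain at least $\ln(n/x)-1$.

\begin{lemma}\label{code}
If $\sigma$ is rich, then
\[
\Ex\sum_v\gamma_v\leq H(\xi\mid\Sigma)
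+O\left(\Ex p\cdot\ln n+\frac{N\ln^2n}{n}\right).
\]
\end{lemma}

\begin{proof}
The skeleton and the steps determine $\sigma$. Conditioning on $\tau$ and
using the chain rule gives
\[
H(\sigma)\leq H(\Sigma)+H(\xi\mid\Sigma)+\Ex\sum_v\ln|\Lambda_v|.
\]
As $p\geq N/n^2$, the set of first vertices has entropy
$O(\Ex p\cdot\ln n)$. The rest of $\Sigma$ takes at most $(n^2(n+1))^p$
values, so $H(\Sigma)=O(\Ex p\cdot\ln n)$. By the isoperimetric
inequality, the average of $d_v$ is at most $2\log_2n$. Concavity gives
\[
\sum_{v\in V}\int_0^1\ln(d_v+sn)\,ds\leq N\int_0^1\ln(2\log_2n+sn)\,ds
=N\left(\ln n-1+O\Bigl(\frac{\ln^2n}n\Bigr)\right).
\]
Every term on the left is positive, so last vertices may be omitted.
Comparison with the lower bound on $H(\sigma)$ proves the lemma.
\end{proof}

\begin{lemma}\label{medium}
If a rich random cover has $\Ot(N/n)$ components on average, then it has
$\Ot(N/n^2)$ medium cycles on average.
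\end{lemma}

\begin{proof}
Use the standard cutting. Then $\Ex p=\Ot(N/n)$, and each medium cycle
becomes one piece. Let $\mu$ be the expected number of medium cycles.
The hint tells which pieces are medium cycles. For each of the last
$2\ell$ steps of such a piece, it also tells whether the step decreases
the Hamming distance to the first vertex. Thus
$H(\xi\mid\Sigma)\leq(\Ex p+2\ell\mu)\ln2$.

The piece ends at distance $1$ from its first vertex. Hence the distance
is at most $2\ell+1$ during these steps, and at least $\ell$ of them
decrease it. At a decreasing step, list the at most $2\ell+1$ neighbors
that are closer to the first vertex. The gain is at least
$\ln49-1>1+2\ln2$. Lemma~\ref{code} now gives $\ell\mu=\Ot(N/n)$.
\end{proof}

\section{The Number of Perfect Matchings and 2-Factors in $E^n$}

The next proof starts from an identity of Heilmann and Lieb \cite{HL}.
Csikv\'ari \cite{Csi} used this identity to relate the excess over
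Schrijver's bound to the cycles of a vertex-transitive graph.

\begin{theorem}\label{thM}
As $n\to\infty$,
\[
\ln m_n=2^{n-1}\left(\ln n-1+\frac1{2n}+\Ot(n^{-2})\right).
\]
\end{theorem}

\begin{proof}
Let $\theta>0$ and $\eta=\theta\sqrt n$. Give a matching the weight
$\eta^i$, where $i$ is the number of uncovered vertices. Let $Z(X)$ be
the total weight of the matchings of $E^n-X$, and put $Z=Z(\varnothing)$
and $w(X)=Z(X)/Z$. Choose matchings $A$ and $B$ of $E^n$ independently,
with probabilities proportional to their weights, and put $\sigma=(A,B)$.

Let $\rho$ be the probability that a given vertex is uncovered by $A$.
By symmetry, each edge is in $A$ with probability $y=(1-\rho)/n$. Let
$g=g(\theta)$ be the probability that a given vertex lies on a cycle of
$\sigma$ of length at least $4$.

\medskip\noindent\textit{Reduction to cycles.}
Fix an edge $uv$. It lies in $A\setminus B$ with probability $y(1-y)$,
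and it lies in $A\setminus B$ and on a cycle with probability $g/n$. If
it lies on a path, delete it and exchange $A$ and $B$ on the resulting
path through $v$. This multiplies the weight by $\eta^2$. It is a
bijection onto the pairs in which $A$ misses $u$ and $B$ misses $v$: in
such a pair $u$ and $v$ lie on different paths, since an alternating path
between them would have even length. Therefore
\[
y(1-y)=\frac{\rho^2}{\eta^2}+\frac gn.
\]
Put
\[
\Phi(x)=\frac{x^2}{\eta^2}-\frac{1-x}n\left(1-\frac{1-x}n\right),
\]
so that $\Phi(\rho)=-g/n$. On $[0,1]$ we have
$\Phi'(x)\geq2x/\eta^2+1/(2n)$, and $\Phi$ has a unique root $\rho_0$
there. It satisfies $\rho\leq\rho_0\leq\theta$, and $\rho_0\geq\theta/2$
when $\theta\leq1/2$. Also,
\[
\frac gn=\Phi(\rho_0)-\Phi(\rho)
\geq(\rho_0-\rho)\max\left\{\frac{\rho_0}{\eta^2},\frac1{2n}\right\}.
\]
Hence $0\leq\rho_0-\rho\leq4\theta g$ for all $\theta$.

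We have $d\ln Z/d\eta=N\rho/\eta$. Moreover, $Z\to m_n$ as $\eta\to0$,
and $Z/\eta^N\to1$ as $\eta\to\infty$. Thus
\[
\frac{\ln m_n}N=\lim_{R\to\infty}\left(\ln R-\int_0^R\rho\,\frac{d\eta}\eta\right).
\]
If $\rho$ is replaced by $\rho_0$, we can substitute
$\eta^2=n^2\rho_0^2/((1-\rho_0)(n-1+\rho_0))$. The expression under the
limit becomes
\[
\ln(nx)-\frac12\ln(n-1+x)-\frac{n-1}2\ln\frac{n-1+x}{n-1},
\]
where $x$ is the value of $\rho_0$ at $\eta=R$. Letting $x\to1$ gives
\begin{equation}
0\leq\frac{\ln m_n}N-\frac12\ln\frac{(n-1)^{n-1}}{n^{n-2}}
\leq4\int_0^\infty g(\theta)\,d\theta.
\label{gap}
\end{equation}
The logarithm of the fraction is $\ln n-1+1/(2n)+O(n^{-2})$. It remains
to show that the integral is $\Ot(n^{-2})$.

\medskip\noindent\textit{Short cycles.}
Apply Lemma~\ref{chess} with $r=n$, where the state of an edge tells
whether it is in the matching. At a vertex of $X$ use the indicator that
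no incident edge is chosen, which has norm $1$. At the other vertices
use the function that defines $Z$, which has norm $Z^{1/N}$. This gives
$w(X)\leq Z^{-|X|/N}$. By \eqref{low} and $Z\geq\eta^N$, we have
$Z^{2/N}\geq(n/e)\max\{1,\theta^2\}$. A directed cycle with vertex set
$X$ occurs in $\sigma$ with probability $w(X)^2$. By \eqref{short}, short
cycles contribute $O(n^{-2}\min\{1,\theta^{-8}\})$ to $g$, and hence
$O(n^{-2})$ to the integral.

\medskip\noindent\textit{A tail estimate.}
We use an argument of Combes--Thomas type \cite{CT}. Let $\pi$ run over
the paths of $E^n$ that start at $u$ and have $i$ vertices, and let
$\pi^-$ be $\pi$ without its last vertex. Identifying paths with their
vertex sets, put
\[
S_i=\sum_\pi w(\pi)^2,\qquad T_i=\sum_\pi w(\pi)w(\pi^-).
\]
Classifying matchings by what happens at the last vertex of $\pi$ gives
$w(\pi^-)=\eta w(\pi)+\sum_{\pi'}w(\pi')$, where $\pi'$ runs over the
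extensions of $\pi$ by one vertex. Therefore $T_i=\eta S_i+T_{i+1}$. The
Cauchy--Schwarz inequality gives $T_{i+1}\leq\sqrt{nS_iS_{i+1}}$. Hence
\[
T_i-T_{i+2}=\eta(S_i+S_{i+1})\geq2\theta T_{i+1}\geq2\theta T_{i+2}.
\]
Since $T_1=\rho/\eta\leq1/\eta$, the cycles of length greater than an
integer $L$ contribute to $g$ at most
\begin{equation}
\sum_{i>L}S_i=\frac{T_{L+1}}\eta\leq\eta^{-2}(1+2\theta)^{-\lfloor L/2\rfloor}.
\label{tail}
\end{equation}

\medskip\noindent\textit{Integration.}
Put $\theta_1=n^{-2}\ln^2n$ and $\theta_2=n^{-1}\ln^2n$. For
$\theta\leq\theta_1$ we use $g\leq1$. For $\theta\geq\theta_2$,
estimate~\eqref{tail} with $L=2\ell$ bounds the contribution of the
cycles that are not short by $\theta^{-2}e^{-c\ln^2n}$, for some absolute
$c>0$. So both ranges contribute $\Ot(n^{-2})$.

Let $\theta_1\leq\theta\leq\theta_2$. Then $\eta\leq1$, so each matching
has probability at most $1/m_n$, and $\sigma$ is rich by \eqref{low}. On
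average $\sigma$ has $\rho N\leq\theta_2N$ paths, $y^2nN/2\leq N/n$
cycles of length $2$, and $O(N/n^2)$ short cycles. It has at most
$N/\ell$ other cycles. Thus Lemma~\ref{medium} applies. Take
$L=\lfloor\theta^{-1}\ln^2n\rfloor\leq n^2$. The medium cycles of length
at most $L$ contribute $L\cdot\Ot(n^{-2})$ to $g$. By \eqref{tail}, the
cycles longer than $L$ contribute at most $n^{-2}$. Hence
$g=\Ot(n^{-2})/\theta$ in this range, and its integral is $\Ot(n^{-2})$.
\end{proof}

\begin{claim}\label{avoid}
At most $m_{n-1}^2$ perfect matchings of $E^n$ are disjoint from a given
perfect matching $A$.
\end{claim}

\begin{proof}
Apply Lemma~\ref{chess} with $r=n$. Let $\varphi_v$ be the indicator that
exactly one edge at $v$ is chosen and that its direction differs from
the direction of $A$ at $v$. Then $\|\varphi_v\|^N$ counts the perfect
matchings that avoid one fixed direction, so it equals $m_{n-1}^2$.
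\end{proof}

\begin{claim}\label{spread}
Let $\sigma=(A,B)$ be uniformly distributed on $\Omega$.
\begin{enumerate}
\item[(a)] Given vertex-disjoint directed cycles with $x$ vertices in
total, the probability that all of them occur in $\sigma$ is at most
$(e/n)^x$.
\item[(b)] A given matching with $x$ edges is contained in $B$ with
probability at most $(e^2/n)^x$.
\end{enumerate}
\end{claim}

\begin{proof}
Apply Lemma~\ref{chess} with $r=n$ and three states: in $A$, in $B$, or
in neither. The function that defines $\Omega$ has norm
$|\Omega|^{1/N}\geq n/e$. In (a), we prescribe the directions of both $A$
and $B$ at $x$ vertices, and each such function has norm at most $1$.
In (b), we prescribe the direction of $B$ at $2x$ vertices, and each such
function has norm at most $m_n^{1/N}\leq\sqrt n$.
\end{proof}

\begin{claim}\label{few}
Let $\Omega'\subset\Omega$ and $|\Omega'|\geq e^{-\Delta}|\Omega|$, where
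$0\leq\Delta\leq N/n$. Then the elements of $\Omega'$ have at most
$\Delta+\Ot(N/n^2)$ cycles on average.
\end{claim}

\begin{proof}
Let $c(\sigma)$ be the number of short cycles. Expand
$e^{c(\sigma)}=\prod_C(1+(e-1)\mathbf 1_{C\subset\sigma})$. Only families
of disjoint cycles contribute. By Claim~\ref{spread}(a) and
\eqref{short}, the average of $e^{c(\sigma)}$ over $\Omega$ is at most
\[
\exp\Bigl((e-1)\sum_C(e/n)^{|C|}\Bigr)=\exp O(N/n^2).
\]
By Jensen's inequality, the average of $c(\sigma)$ over $\Omega'$ is at
most $\Delta+O(N/n^2)$. There are at most $N/\ell$ other cycles, and the
uniform distribution on $\Omega'$ is rich. So Lemma~\ref{medium} bounds
the number of medium cycles. At most $N/n^2$ cycles are longer than $n^2$.
\end{proof}

\begin{theorem}\label{thF}
Both $\ln|\Omega|$ and $\ln f_n$ equal
$2^n\left(\ln n-1+\Ot(n^{-2})\right)$.
\end{theorem}

\begin{proof}
By Claim~\ref{avoid}, $f_n\leq|\Omega|\leq m_nm_{n-1}^2$. By
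Theorem~\ref{thM}, the logarithm of the last product is
\[
\frac N2\left(\ln n+\ln(n-1)-2+\frac1{2n}+\frac1{2(n-1)}+\Ot(n^{-2})\right),
\]
and the terms of order $1/n$ cancel. A 2-factor with $i$ cycles comes
from $2^i$ elements of $\Omega$, and by Claim~\ref{few} at least half of
the elements have $\Ot(N/n^2)$ cycles. The lower bounds now follow from
\eqref{low}.
\end{proof}

\section{The Number of Hamiltonian Cycles in $E^n$}

We shall turn many elements of $\Omega$ into Hamiltonian cycles by
changing only $\Ot(N/n^2)$ edges of each. As in \cite{PP,Fin,FS}, cycles
are joined across parallel faces of the cube. We first construct a small
set of vertices inside which all cycles that visit it can be joined. We
then show that, in many 2-factors, every cycle can be led to this set by
exchanges along squares.

A graph has the \emph{PH property} if every partition of its vertices
into pairs, adjacent or not, forms a single cycle together with some
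perfect matching of the graph. Adding edges preserves this property.
Fink \cite{Fin} proved it for cubes. We need the following result of
Alahmadi, Aldred, Alkenani, Hijazi, Sol\'e and Thomassen
\cite[Theorem 5]{AAA}: \emph{the product of any path with $E^d$, $d\geq5$,
has the PH property.} It was applied to products of connected graphs with
cubes in \cite{AMRZ}.

Put
\[
t=\lceil2\log_2n\rceil,\qquad k=\lceil\log_2(t+4)\rceil+5,
\]
so that $2^k=O(\ln n)$. A choice of $k$ directions gives a decomposition
$E^n=E^{n-k}\times E^k$. The $2^k$ copies of $E^{n-k}$ are the
\emph{layers}, and we identify each of them with $E^{n-k}$. Call
$\Gamma\subset V(E^{n-k})$ \emph{flexible} if the set
$\widehat\Gamma=\Gamma\times V(E^k)$ induces a graph with the PH property.

\begin{lemma}\label{flex}
Let $V(E^{n-k})$ be partitioned into faces of dimension at most $2$, and
let $U\subset V(E^{n-k})$. There is a flexible set $\Gamma\supset U$ that
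is a union of parts and satisfies $|\Gamma|\leq4(t|U|+N/n^2)$.
\end{lemma}

\begin{proof}
Take a Hamiltonian path of the face on which the first $t$ coordinates
vanish. Join each vertex of $U$ to this face by a path that uses only the
first $t$ directions and has at most $t$ edges. Then add every part that
meets the resulting graph. We obtain a connected graph of maximum degree
at most $t+4$, whose vertex set $\Gamma$ has the required size. Let $T$
be a spanning tree of this graph.

Following \cite{BP}, we find a Hamiltonian cycle in $T\times E^{k-5}$.
Let $C$ be a Hamiltonian cycle of $E^{k-5}$. It has at least $t+4$ edges,
so we can properly color the edges of $T$ by edges of $C$. Start with the
cycles $\{x\}\times C$, $x\in\Gamma$. For each edge $xy$ of $T$, with
color $zz'$, replace $(x,z)(x,z')$ and $(y,z)(y,z')$ by $(x,z)(y,z)$ and
$(x,z')(y,z')$. Each replacement merges two cycles, and one cycle remains
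at the end. Hence $T\times E^k$ has a spanning subgraph that is the
product of a path with $E^5$.
\end{proof}

\begin{lemma}\label{finish}
Let $A$ and $B$ be perfect matchings of $E^n$, and let $\Gamma$ be
flexible. Suppose that no edge of $B$ leaves $\widehat\Gamma$ and that
every cycle of $(A,B)$ meets $\widehat\Gamma$. Then $B$ can be changed
inside $\widehat\Gamma$ so that $A\cup B$ becomes a Hamiltonian cycle.
\end{lemma}

\begin{proof}
Delete the edges of $B$ inside $\widehat\Gamma$. What remains is a family
of disjoint paths covering $V$, whose ends are exactly the vertices of
$\widehat\Gamma$. Apply the PH property to the pairs of ends.
\end{proof}

In the next three lemmas, $\sigma=(A,B)$ is uniformly distributed on
$\Omega$. We regard $\sigma$ also as the permutation that sends each
vertex to its successor. It is rich, and by Claim~\ref{few} it has
$\Ot(N/n^2)$ cycles on average. Put
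\[
D=\lceil\ln n\rceil,\qquad K=\ln^3n,\qquad j=\lceil\ln^8n\rceil.
\]
Call $v$ a \emph{repeat} if the arcs leaving $v$ and $\sigma^{-i}(v)$
have the same direction for some $1\leq i\leq j$.

\begin{lemma}\label{repeat}
The expected number of repeats is $\Ot(N/n)$.
\end{lemma}

\begin{proof}
Use the standard cutting, so that $\Ex p=\Ot(N/n^2)$. The hint is the set
$Q$ of repeats that are neither last nor among the first $j$ vertices of
their pieces. There are at most $(j+1)p$ other repeats. At a vertex of
$Q$, list its neighbors in the directions of the preceding $j$ steps.
With $x=\Ex|Q|/N$, Lemma~\ref{code} gives
\[
x\left(\ln\frac nj-1\right)\leq x\ln\frac ex+\Ot(1/n).
\]
If $x>e^3j/n$, this implies $x=\Ot(1/n)$. Otherwise the same bound is
immediate.
\end{proof}

Call $v$ \emph{heavy} if, for some direction $a$, more than $D$ of the
edges $v^bv^{ab}$, $b\neq a$, belong to $B$. By Claim~\ref{spread}(b), a
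given vertex is heavy with probability at most
$n\binom nD(e^2/n)^D\leq n^{-2}$.

Let $J$ be the set of the first $\lfloor n/2\rfloor$ directions. A
\emph{switch} is a square $\{v,v^a,v^b,v^{ab}\}$ without heavy vertices
such that $vv^a,v^bv^{ab}\in B$ and $b\in J$. Each edge of $B$ lies in at
most $D$ switches. For $X\subset V$, let $\partial X$ be the number of
edges of $A\cup B$ that leave $X$, plus the number of switches with one
$B$-edge inside $X$ and the other inside $V\setminus X$.

\begin{lemma}\label{expand}
There is a set $W=W(\sigma)$ with $\Ex|W|=\Ot(N/n)$ such that
\[
|X\setminus W|\leq K\,\partial X\qquad\text{whenever }|X|\leq n^3.
\]
\end{lemma}

\begin{proof}
Choose sets $X_1,X_2,\dots$ of size at most $n^3$, for as long as
possible, so that $Y_i=X_i\setminus(X_1\cup\dots\cup X_{i-1})$ satisfies
$|Y_i|>K\,\partial X_i$. Their union $W$ has the displayed property, and
it remains to bound its size. Call the sets $Y_i$ and $V\setminus W$ the
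\emph{classes}. For any two classes, some $X_i$ contains one and is
disjoint from the other.

\medskip\noindent\textit{Pieces and lists.}
Cut every arc that joins two classes. Cut one $B$-edge of every switch
whose $B$-edges lie inside two different classes. So far there are at
most $\sum_i\partial X_i\leq|W|/K$ cuts. Cut also all arcs at heavy
vertices, and apply the standard cutting to what remains. Every piece
lies in one class, and
\begin{equation}
\Ex p\leq\Ex|W|/K+\Ot(N/n^2).
\label{pieces}
\end{equation}

Consider the edges of $E^n$ with directions in $J$. By the isoperimetric
inequality, at least $|Y_i|(|J|-3\log_2n)$ of them leave $Y_i$. So at
least $n|W|/5$ of them join different classes. Color the classes with two
colors so that at least $n|W|/10$ of these edges have ends of different
colors; call such edges \emph{mixed}. The hint gives the color of each
piece, so $H(\xi\mid\Sigma)\leq\Ex p\cdot\ln2$.

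At an odd vertex $v$, remove $v^a$ from the standard list if, for some
$b\in J\setminus\{a\}$, the arc $v^{ab}\to v^b$ has been revealed as a
step of a piece of the other color. This never removes the successor of
$v$. Indeed, if $v\to v^a$ were also a step, both steps would belong to
$B$ and would have no heavy ends. They would form a switch between two
classes, and one of them would have been cut.

\medskip\noindent\textit{The gain.}
Write a mixed edge as $vv^b$ with $v$ odd. Apart from at most $2np$ mixed
edges, $v$ is not last and $v^b$ is not first in its piece. The
predecessor of $v^b$ is then $v^{ab}$ for some direction $a$, and
$a\neq b$ because the colors differ. Call the edge \emph{useful} if, in
addition, $v^a$ is not in the piece of $v^b$. If $v^a$ is in that piece,
then $(v^{ab},v^a)$ is an ordered pair of adjacent vertices in one piece.
This pair determines $b$ and the successor $v^b$ of $v^{ab}$, and hence
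the mixed edge. There are at most $2N\log_2n$ such pairs.

Let $q_v$ be the number of different directions $a$ that arise from the
useful edges at $v$. A vertex that is not last in its piece is not heavy,
so each direction arises at most $D$ times. Thus
\[
\sum_vq_v\geq\frac1D\left(\frac{n|W|}{10}-2np-2N\log_2n\right).
\]
Suppose that the first vertex of the piece of $v$ has label $s$. Let $a$
be one of the $q_v$ directions, arising from $vv^b$, and suppose that
$v^a$ is outside the piece of $v$. Then $v$, $v^a$ and $v^b$ lie in three
different pieces. The vertex $v^a$ is listed only if the last two of
these pieces both come later than the first, which has probability $s^2$.
Consequently the expected size of $\Lambda_v$ is at most
\[
d_v+sn-s(1-s)q_v\leq(d_v+sn)\left(1-\frac{s(1-s)q_v}{2n}\right).
\]
Jensen's inequality and integration over $s$ give
$\gamma_v\geq q_v/(12n)$. All other gains are nonnegative, so
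Lemma~\ref{code} yields
\[
\Ex|W|=O\left(\Ex p\cdot\ln^2n+\frac{N\ln^3n}n\right).
\]
Substitute \eqref{pieces}. Since $K=\ln^3n$, the term containing $\Ex|W|$
can be absorbed into the left side, and the lemma follows.
\end{proof}

\begin{lemma}\label{cluster}
There are a choice of $k$ directions and a layer with the following
property. With probability at least $1/2$, the layer contains a family of
vertex-disjoint switches which, together with the edges of $A\cup B$ in
the layer, form a spanning subgraph of the layer with $\Ot(N/n^2)$
components.
\end{lemma}

\begin{proof}
Choose a set $I$ of $k$ directions outside $J$ uniformly at random. A
given direction is in $I$ with probability at most $2k/n$, and two given
directions are both in $I$ with probability at most $(2k/n)^2$. Delete
from $\sigma$ the arcs with directions in $I$, and call the resulting
components \emph{strands}. Each strand lies in one layer. The expected
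number of strands is $\Ot(N/n)$.

A strand is \emph{good} if it is a path with between $j$ and $n^2$
vertices whose first $j$ vertices lie outside $W$. The other strands are
of the following kinds.
\begin{itemize}
\item Cycles, and paths with more than $n^2$ vertices. Their expected
number is $\Ot(N/n^2)$.
\item Paths with a vertex $v\in W$ among their first $j$ vertices. Then
the arc leaving $\sigma^{-i}(v)$ is deleted for some $1\leq i\leq j$. The
expected number is at most $j(2k/n)\Ex|W|$.
\item Paths with fewer than $j$ vertices. If the deleted arcs at the two
ends have the same direction, the last vertex is a repeat. These paths
number at most $2k/n$ times the expected number of repeats, on average.
The remaining ones number at most $Nj(2k/n)^2$ on average.
\end{itemize}
By Lemmas~\ref{repeat} and~\ref{expand}, the expected number of strands
that are not good is $\Ot(N/n^2)$.

Form a multigraph $G$ on the strands, with an edge for each switch whose
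$B$-edges are undeleted and lie in two different strands. Such a switch
lies in one layer. Consider a connected set of $i\leq n$ good strands in
$G$, and let $X$ be its union. Then $X$ lies in one layer, $|X|\leq n^3$
and $|X\setminus W|\geq ij$. At most $2i$ edges of $A\cup B$ leave $X$.
By Lemma~\ref{expand}, at least $ij/K-2i\geq\frac12i\ln^5n$ edges of $G$
leave this set of strands.

Let each edge of $B$ number its switches by distinct elements of
$\{1,\dots,D\}$, and then pick an element of $\{1,\dots,D\}$ uniformly
and independently. Select an edge of $G$ if both $B$-edges of its switch
pick that switch. The selected switches are vertex-disjoint. Among any
$x$ switches, at least $x/(2D)$ are pairwise disjoint. So the probability
that none of $x$ given edges of $G$ is selected is at most
$\exp(-x/(2D^3))$.

A good strand has degree at most $n^3$ in $G$. Hence there are at most
$N(en^3)^i$ connected sets of $i$ good strands. The expected number of
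components of the selected subgraph that consist of at most $n$ strands,
all good, is therefore at most
\[
N\sum_{i\geq1}(en^3)^i\exp\left(-\frac{i\ln^5n}{4D^3}\right)\leq\frac N{n^2}.
\]
Every other component contains more than $n$ strands or a strand that is
not good. So the expected total number of components is $\Ot(N/n^2)$. Fix
a set $I$ for which this bound holds, take any layer, and apply Markov's
inequality.
\end{proof}

\begin{theorem}\label{thH}
As $n\to\infty$,
\[
\ln h_n=2^n\left(\ln n-1+\Ot(n^{-2})\right).
\]
Equivalently, $h_n^{1/2^n}=n/e+\Ot(1/n)$.
\end{theorem}

\begin{proof}
The upper bound follows from $h_n\leq f_n$ and Theorem~\ref{thF}. For the
lower bound, use the directions and the layer given by
Lemma~\ref{cluster}. Say that a layer is \emph{tied to} a set
$\Gamma\subset V(E^{n-k})$ if two conditions hold:
\begin{enumerate}
\item[(i)] no edge of $B$ in the layer leaves $\Gamma$;
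\item[(ii)] the layer contains vertex-disjoint squares, each disjoint
from $\Gamma$ and each with two opposite edges in $B$, such that every
vertex of the layer can be joined to $\Gamma$ using edges of these
squares and edges of $A\cup B$ in the layer.
\end{enumerate}
This property depends only on the restrictions of $A$ and $B$ to the
edges of the layer.

\medskip\noindent\textit{One layer.}
Suppose that the event in Lemma~\ref{cluster} occurs, and let $U$ contain
one vertex of each component. Partition the layer into the given
switches, its remaining $B$-edges, and single vertices. Lemma~\ref{flex}
gives a flexible set $\Gamma$ of size $\Ot(N/n^2)$. The layer is tied to
$\Gamma$, because the switches inside $\Gamma$ are not needed in order to
reach $\Gamma$. There are only $\exp\Ot(N/n^2)$ sets of this size. Hence
we can fix one flexible set $\Gamma$ of size $\Ot(N/n^2)$ to which the
layer is tied with probability $P\geq\exp(-\Ot(N/n^2))$.

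\medskip\noindent\textit{All layers.}
Let $\Omega'\subset\Omega$ consist of the pairs in which every layer is
tied to $\Gamma$. Apply Lemma~\ref{chess} with $r=k$. The state of an
edge of $E^k$ records which of the $2^{n-k}$ edges between the
corresponding layers are in $A$ and which are in $B$. Given the states
around a layer, let $\varphi$ count the ways to complete $A$ and $B$
inside that layer to disjoint matchings that both cover all its vertices.
Let $\varphi'$ count the completions that are tied to $\Gamma$. Placing
$\varphi'$ at one vertex of $E^k$ and $\varphi$ at the others gives
\[
P|\Omega|\leq|\Omega'|^{2^{-k}}|\Omega|^{1-2^{-k}}.
\]
Since $2^k=O(\ln n)$, we obtain
\[
|\Omega'|\geq P^{2^k}|\Omega|\geq|\Omega|\exp(-\Ot(N/n^2)).
\]
By Claim~\ref{few}, at least half of the elements of $\Omega'$ have
$\Ot(N/n^2)$ cycles.

\medskip\noindent\textit{Joining the cycles.}
Take such an element $(A,B)$, and take the squares from (ii) in all
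layers. No edge of $B$ leaves $\widehat\Gamma$: this follows from (i) for
edges inside layers, and an edge between layers never leaves
$\widehat\Gamma$.

Suppose that some cycle misses $\widehat\Gamma$. By (ii), one of the
squares has one $B$-edge on this cycle and the other on a different
cycle. Replace these two edges in $B$ by the other two sides of the
square. This merges the two cycles. It preserves (i) and (ii), since the
union of $A\cup B$ with the squares is unchanged. After $\Ot(N/n^2)$ such
replacements, every cycle meets $\widehat\Gamma$. Lemma~\ref{finish} then
produces a Hamiltonian cycle.

The matching $A$ has not changed, and $B$ has changed at no more than $x$
vertices, where $x=\Ot(N/n^2)$. Thus each Hamiltonian cycle is obtained
from at most
\[
2\sum_{i\leq x}\binom Nin^i=\exp\Ot(N/n^2)
\]
pairs. Therefore $h_n\geq|\Omega|\exp(-\Ot(N/n^2))$, and \eqref{low}
completes the proof.
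\end{proof}

\section{The Number of Extensions of a Perfect Matching in $E^n$}
\label{secA}

We use the following result \cite[Theorem 1.1]{CDG}. Consider a directed
graph on $r$ vertices in which all in-degrees and out-degrees equal $d$;
loops are allowed, but parallel arcs are not. Then a uniformly random
partition of its vertices into directed cycles has $O(r\ln d/d)$ cycles
on average.

\begin{theorem}\label{thA}
Uniformly over all perfect matchings $A$ of $E^n$,
\[
\ln h(A)=2^{n-1}\left(\ln n-1+\Ot(n^{-1})\right).
\]
\end{theorem}

\begin{proof}
The upper bound follows from $h(A)\leq m_n$ and Theorem~\ref{thM}.

For the lower bound, define the layers by the $k$ directions that contain
the fewest edges of $A$. At most $kN/(2n)$ edges of $A$ join different
layers. For $z\in V(E^k)$, let $A_z$ be the matching of $E^{n-k}$ formed
by the edges of $A$ in layer $z$. Let $U_z$ be the set of vertices that
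$A_z$ leaves uncovered. Then $\sum_z|U_z|\leq kN/n$.

Extend $A_z$ arbitrarily to a bijection $\alpha_z$ from the odd to the
even vertices of $E^{n-k}$. On the even vertices, draw an arc from $x$ to
$\alpha_z(y)$ for each neighbor $y$ of $x$. All in-degrees and
out-degrees equal $n-k$. The partitions of this directed graph into
cycles correspond to the perfect matchings $B$ of $E^{n-k}$, and each
cycle of $(A_z,B)$ gives a cycle of the partition. Hence, for at least
half of all $B$, the covers $(A_z,B)$, $z\in V(E^k)$, have $\Ot(N/n)$
cycles in total.

For such a $B$, let $U$ consist of all the sets $U_z$ and one vertex from
each of these cycles. Apply Lemma~\ref{flex} to $U$ and the partition
into the edges of $B$. We obtain a flexible set $\Gamma$ of size
$\Ot(N/n)$. There are only $\exp\Ot(N/n)$ sets of this size. So some
family $\mathcal B$ of at least $m_{n-k}\exp(-\Ot(N/n))$ perfect
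matchings has the same $\Gamma$.

Now place an arbitrary member of $\mathcal B$ in each layer, and let
$B^*$ be their union. No edge of $B^*$ leaves $\widehat\Gamma$. A cycle
of $(A,B^*)$ that stays in one layer meets $\widehat\Gamma$ by the choice
of $\Gamma$. Any other cycle passes through some $U_z$, and so it meets
$\widehat\Gamma$ too. Lemma~\ref{finish} gives a Hamiltonian cycle that
contains $A$ and determines $B^*$ outside $\widehat\Gamma$. Therefore
\[
h(A)\geq|\mathcal B|^{2^k}n^{-|\widehat\Gamma|}
\geq\left(\frac{n-k}e\right)^{N/2}\exp(-\Ot(N/n)),
\]
where we used \eqref{low} for $E^{n-k}$ and $2^k=O(\ln n)$. Since
$\ln(n-k)=\ln n-\Ot(1/n)$, the theorem follows.
\end{proof}

The term of order $1/n$ does depend on $A$. If $A$ consists of all edges
of one direction, then $h(A)=2h_{n-1}$, while the average of $h(A)$ over
all perfect matchings is $2h_n/m_n$. By Theorems~\ref{thM} and~\ref{thH},
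the $2^{n-1}$-th roots of these two numbers are
\[
\frac{n-1}e+o(1)\qquad\text{and}\qquad\frac{n-1/2}e+o(1),
\]
respectively. Thus the error in Theorem~\ref{thA} is best possible up to
the power of the logarithm.

\begin{thebibliography}{99}

\bibitem{AMRZ}
M.~Abreu, G.~Mazzuoccolo, F.~Romaniello and J.~P.~Zerafa, The
Pairing-Hamiltonian property in graph prisms, \emph{Discrete Math.} 348
(2025), 114441.

\bibitem{AAA}
A.~Alahmadi, R.~E.~L.~Aldred, A.~Alkenani, R.~Hijazi, P.~Sol\'e and
C.~Thomassen, Extending a perfect matching to a Hamiltonian cycle,
\emph{Discrete Math. Theor. Comput. Sci.} 17(1) (2015), 241--254.

\bibitem{ABP}
N.~Alon, J.~Balogh and V.~N.~Potapov, Partitioning the hypercube into
smaller hypercubes, arXiv:2401.00299.

\bibitem{BP}
V.~Batagelj and T.~Pisanski, Hamiltonian cycles in the Cartesian product
of a tree and a cycle, \emph{Discrete Math.} 38 (1982), 311--312.

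\bibitem{Bre}
L.~M.~Bregman, Some properties of nonnegative matrices and their
permanents, \emph{Soviet Math. Dokl.} 14 (1973), 945--949.

\bibitem{CDG}
M.~Christoph, N.~Dragani\'c, A.~Gir\~ao, E.~Hurley, L.~Michel and
A.~M\"uyesser, Cycle-factors of regular graphs via entropy,
arXiv:2507.19417.

\bibitem{CT}
J.~M.~Combes and L.~Thomas, Asymptotic behaviour of eigenfunctions for
multiparticle Schr\"odinger operators, \emph{Comm. Math. Phys.} 34
(1973), 251--270.

\bibitem{Csi}
P.~Csikv\'ari, Matchings in vertex-transitive bipartite graphs,
\emph{Israel J. Math.} 215 (2016), 99--134.

\bibitem{FS}
T.~Feder and C.~Subi, Nearly tight bounds on the number of Hamiltonian
circuits of the hypercube and generalizations, \emph{Inform. Process.
Lett.} 109 (2009), 267--272.

\bibitem{Fin}
J.~Fink, Perfect matchings extend to Hamilton cycles in hypercubes,
\emph{J. Combin. Theory Ser. B} 97 (2007), 1074--1076.

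\bibitem{FILS}
J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Phase transitions and
reflection positivity.~I, \emph{Comm. Math. Phys.} 62 (1978), 1--34.

\bibitem{Gil}
E.~N.~Gilbert, Gray codes and paths on the $n$-cube, \emph{Bell System
Tech. J.} 37 (1958), 815--826.

\bibitem{Har}
L.~H.~Harper, Optimal assignments of numbers to vertices, \emph{J. Soc.
Indust. Appl. Math.} 12 (1964), 131--135.

\bibitem{Hat}
H.~Hatami, Graph norms and Sidorenko's conjecture, \emph{Israel J. Math.}
175 (2010), 125--150.

\bibitem{HL}
O.~J.~Heilmann and E.~H.~Lieb, Theory of monomer-dimer systems,
\emph{Comm. Math. Phys.} 25 (1972), 190--232.

\bibitem{Knu}
D.~E.~Knuth, \emph{The Art of Computer Programming}, Vol.~4A,
Addison-Wesley, 2011.

\bibitem{Kre}
G.~Kreweras, Matchings and Hamiltonian cycles on hypercubes, \emph{Bull.
Inst. Combin. Appl.} 16 (1996), 87--91.

\bibitem{Mut}
T.~M\"utze, Combinatorial Gray codes---an updated survey,
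arXiv:2202.01280.

\bibitem{PP}
A.~L.~Perezhogin and V.~N.~Potapov, On the number of Hamiltonian cycles
in a Boolean cube, \emph{Diskretn. Anal. Issled. Oper. Ser. 1} 8(2)
(2001), 52--62; English version, arXiv:2610.11941.

\bibitem{Rad}
J.~Radhakrishnan, An entropy proof of Bregman's theorem, \emph{J. Combin.
Theory Ser. A} 77 (1997), 161--164.

\bibitem{Sch}
A.~Schrijver, Counting 1-factors in regular bipartite graphs, \emph{J.
Combin. Theory Ser. B} 72 (1998), 122--135.

\end{thebibliography}

\end{document}
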